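# Hermitian metrics of nonpositive holomorphic sectional curvature on solvmanifolds are Chern flat

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $R$ and $H$ denote the Chern curvature and the Chern holomorphic sectional curvature of a Hermitian metric. A *solvmanifold* is a compact quotient $M=\Gamma\backslash G$, where $G$ is a simply connected solvable Lie group with a left-invariant complex structure $J$ and $\Gamma$ is a lattice. Write $\mathfrak g'=[\mathfrak g,\mathfrak g]$ and $n=\dim_{\mathbb C}M$.

**Known results.** A classical conjecture says that a compact Hermitian manifold with $H\equiv c$ is Kähler if $c\ne0$ and Chern flat if $c=0$. It holds for $n\le3$ (see [QT, CZ2]), and for $c\le 0$ in Fujiki's class [QT]. It fails for $c=0$ and $n\ge7$ [QT].

For *left-invariant* metrics on solvmanifolds, constant $H$ was known to imply $R=0$ in the following cases:

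- $\mathfrak g$ is nilpotent (Li–Zheng [LZ1]);
- $J\mathfrak g'=\mathfrak g'$ (Huang–Zheng [HZ]);
- $\mathfrak g$ has an abelian ideal of codimension at most two (Li–Zheng [LZ2], Chen–Zheng [CZ1]);
- $\mathfrak g'$ is abelian (Guan–Guo [GG]).

Guan and Guo point out that their theorem says nothing about non-invariant metrics.

**New results.** Our main theorem allows any derived length and any Hermitian metric, and it assumes only a sign for $H$.

**Theorem 1.** *Let $h$ be any Hermitian metric on a solvmanifold $M$, not necessarily invariant. If $H\le0$, then $h$ is Chern flat. Moreover $J\mathfrak g'=\mathfrak g'$, and $G$ is biholomorphic to $\mathbb C^n$.*

This follows from a statement that needs no lattice.

**Theorem 2.** *Let $G$ be a simply connected unimodular solvable Lie group with a left-invariant Hermitian structure. If $H\le0$, then $R=0$, $J\mathfrak g'=\mathfrak g'$, and $G$ is biholomorphic to $\mathbb C^n$.*

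Complex hyperbolic space shows that unimodularity is needed. For the opposite sign we prove the following.

**Theorem 3.** *A Hermitian metric $h$ on a solvmanifold cannot have $H>0$ if one of the following holds:*

*(a) $G$ is Stein;*

*(b) $\mathfrak g'+J\mathfrak g'\ne\mathfrak g$;*

*(c) $\mathfrak g'$ is abelian and $h$ is invariant.*

**Corollary 4.** *If a Hermitian metric on a solvmanifold has $H\equiv c$, then $c\geq0$, and $c=0$ implies $R=0$. Each of (a), (b), (c) forces $c=0$. In particular, the conjecture holds for all Hermitian metrics on all solvmanifolds with Stein universal cover.*

Case (c), together with Theorem 1, recovers the main theorem of [GG].

I do not settle the case where $c>0$ and (a)–(c) all fail. Hasegawa conjectured that (a) always holds, but Kanda [Ka] recently found a counterexample.

**Method.** An argument of Griffiths and Shiffman [Gr, Sh] shows that $H\le0$ makes $G$ Stein. Then either the complexified group acts on $G$, or $G$ carries a plurisubharmonic (psh) character that is not pluriharmonic (§5). The first alternative forces flatness (§§3–4). The second contradicts unimodularity (§6).

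Non-invariant metrics are handled in §7 by Belgun's averaging [Be] and the convexity of the condition $H\le0$ [Wu]. Triangular frames and traces of the symmetrized curvature are used in the spirit of [LZ1, GG].

## 2. Curvature formulas

For any Hermitian metric put $\mathcal H(X)=R_{X\bar XX\bar X}$. Along a holomorphic disc $f(\tau)$,
$$\partial_\tau\partial_{\bar\tau}|f'|^2=|\nabla_\tau f'|^2-\mathcal H(f').\tag{1}$$
Put
$$b(Z,Y)=R_{Z\bar ZY\bar Y}+R_{Y\bar YZ\bar Z}+2\operatorname{Re}R_{Z\bar YY\bar Z}.$$
The mean of $\mathcal H(Z+\varepsilon e^{i\theta}Y)$ over $\theta$ is $\mathcal H(Z)+\varepsilon^2b(Z,Y)+\varepsilon^4\mathcal H(Y)$. Hence $H\le0$ and $\mathcal H(Z)=0$ imply $b(Z,Y)\le0$.

Until §7 the metric is left-invariant. Let $\mathfrak p=\mathfrak g^{1,0}$, with Hermitian product linear in the first slot. Let $\pi:\mathfrak g_{\mathbb C}\to\mathfrak p$ be the projection along $\bar{\mathfrak p}$. For $X,Y\in\mathfrak p$ define
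$$B_YX=\pi[\bar Y,X],\qquad u_X=B_XX.$$
Thus $B_Y$ is the action of $\bar Y$ on $\mathfrak g_{\mathbb C}/\bar{\mathfrak p}$, and it is antilinear in $Y$. We have
$$[X,\bar Y]=\overline{B_XY}-B_YX,\qquad B_{[X,Y]}=[B_X,B_Y].\tag{2}$$
The Chern connection is $\nabla_{\bar Y}=B_Y$, $\nabla_Y=-B_Y^*$. Therefore
$$R(X,\bar Y)=[B_Y,B_X^*]-B_{B_XY}-B^*_{B_YX},\tag{3}$$
$$\mathcal H(X)=|B_X^*X|^2-|u_X|^2-2\operatorname{Re}\langle B_{u_X}X,X\rangle.\tag{4}$$

A *$J$-subalgebra* is a $J$-invariant subalgebra of $\mathfrak g$. We identify it with its $(1,0)$-part $K\subset\mathfrak p$. By (4), its intrinsic curvature satisfies
$$\mathcal H(Z)=\mathcal H^K(Z)+|(B_Z^*Z)^\perp|^2\qquad(Z\in K).\tag{5}$$
So $J$-subalgebras inherit $H\le0$.

Call $K$ *stable* if $B_XK\subset K$ for all $X\in\mathfrak p$. Write $X^K$ for the orthogonal projection to $K$. For a unitary basis $(e_i)$ of $K$, put $\operatorname{tr}_KT=\sum\langle Te_i,e_i\rangle$.

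**Lemma 5.** *Assume $H\le0$. Let $K$ be a stable Chern flat $J$-subalgebra with a unitary basis satisfying $u_{e_i}=0$. Let $0\ne Y\perp K$, and suppose that*
$$B_{e_i}Y=\mu_iY+\sum_j\kappa_{ij}e_j.$$
*Then $\kappa$ is skew-symmetric, $b(Z,Y)\le0$ for all $Z\in K$, and*
$$\frac{|u_Y^K|^2}{|Y|^2}+|\kappa|^2\le2\operatorname{Re}\operatorname{tr}_KB_{u_Y}.\tag{6}$$

*Proof.* By (5), $\mathcal H(Z)=0$ and $B_Z^*Z\in K$ for $Z\in K$. The first fact gives $b(Z,Y)\le0$. The second gives $\langle B_ZY,Z\rangle=0$, so $\kappa$ is skew.

Normalize $|Y|=1$ and put
$$\sigma_i=(B_Y^*e_i)^\perp,\qquad \tau_i=B_{e_i}^*Y\in K^\perp,\qquad s_i=\langle e_i,u_Y\rangle.$$
Formula (3), stability and $u_{e_i}=0$ give
$$\begin{aligned}
\sum_iR_{Y\bar Ye_i\bar e_i}&=\sum_i|\sigma_i|^2-2\operatorname{Re}\operatorname{tr}_KB_{u_Y},\\
\sum_iR_{e_i\bar e_iY\bar Y}&=\sum_i(|\tau_i|^2-|\mu_i|^2)-|\kappa|^2,\\
\sum_iR_{e_i\bar YY\bar e_i}&=\sum_i(\langle\tau_i,\sigma_i\rangle-\bar\mu_i\bar s_i)+|\kappa|^2.
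\end{aligned}$$
Hence
$$0\ge\sum_i\big(|\sigma_i+\tau_i|^2-|\mu_i|^2-2\operatorname{Re}\mu_is_i\big)+|\kappa|^2-2\operatorname{Re}\operatorname{tr}_KB_{u_Y}.$$
Since $\langle\sigma_i+\tau_i,Y\rangle=s_i+\bar\mu_i$, the $i$-th summand is at least $|s_i|^2$. ∎

## 3. A flatness criterion

From now on $\mathfrak g$ is solvable. Its *roots* are the diagonal entries of $\operatorname{ad}$ with respect to a complete flag of ideals of $\mathfrak g_{\mathbb C}$. They vanish on $\mathfrak g'$. Let $\mathfrak m\subset\mathfrak g$ be the common kernel of their real parts, so that $\mathfrak g'\subset\mathfrak m$. Consider the condition
$$J\mathfrak g'\subset\mathfrak m.\tag{P}$$

**Proposition 6.** *Assume (P) and $H\le0$. Then $R=0$ and $J\mathfrak g'=\mathfrak g'$. Moreover:*

*(i) in some unitary basis all $B_X$ are diagonal and $u_{e_i}=0$;*

*(ii) $\mathfrak g=\mathfrak g^0\oplus\mathfrak g^1$ for $J$-invariant subspaces with $\mathfrak g^1\subset\mathfrak g'$ and $[x,Jx]=0$ for all $x\in\mathfrak g^0$.*

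*Proof.* For an ideal $I\subset\mathfrak g_{\mathbb C}$, the space $\pi I=(I+\bar{\mathfrak p})\cap\mathfrak p$ is a stable $J$-subalgebra. Projecting a complete flag of ideals thus gives a complete flag $E_1\subset\dots\subset E_n=\mathfrak p$ of stable $J$-subalgebras.

In an adapted unitary basis, $B_X$ is triangular. Its diagonal entries are $\lambda_j(X)=\alpha_j(\bar X)$ for certain roots $\alpha_j$. Since $i(u_X-\bar u_X)\in\mathfrak g'$, condition (P) gives
$$\operatorname{Re}\lambda_j(u_X)=0.\tag{7}$$
In particular, if $u_{e_j}$ is a multiple of $e_j$, then it vanishes, because in that case $\lambda_j(u_{e_j})=|\lambda_j(e_j)|^2$.

We show by induction on $k$ that $B_X|_{E_k}$ is diagonal for $X\in E_k$. If this holds for $k$, then $E_k$ is flat by (3) and (7), and $u_{e_i}=0$ for $i\le k$.

Work inside $E_{k+1}$, and apply Lemma 5 with $K=E_k$ and $Y=e_{k+1}$. The right side of (6) vanishes by (7). So $\kappa=0$ and $u_Y^K=0$, whence $u_Y=0$. The connection therefore preserves the splitting $K\oplus\mathbb CY$, and by (7) it is flat on $\mathbb CY$. Consequently
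$$0\ge b(Z,Y)=\langle[B_Y,B_Y^*]Z,Z\rangle\qquad(Z\in K).$$
This commutator has trace zero on $K$, so it vanishes. A normal triangular matrix is diagonal. This completes the induction and proves (i) and $R=0$.

Put $\Lambda_{ja}=\lambda_j(e_a)$. The equation $R(e_a,\bar e_b)=0$ reads
$$\bar\Lambda_{ba}\Lambda_{jb}+\Lambda_{ab}\bar\Lambda_{ja}=0\qquad\text{for all }j,$$
and we know $\Lambda_{aa}=0$. If $\Lambda_{ba}\neq0$, the case $j=a$ gives $\Lambda_{ab}=0$, and then $\Lambda_{jb}=0$ for all $j$. Thus $\lambda_b\ne0$ implies $B_{e_b}=0$, and so $[\bar X,e_b]=\lambda_b(X)e_b$.

Let $\mathfrak p^1$ be spanned by the $e_b$ with $\lambda_b\ne0$, and $\mathfrak p^0$ by the others. Then
$$[\mathfrak p,\bar{\mathfrak p}]=\mathfrak p^1\oplus\bar{\mathfrak p}^1,\qquad[\mathfrak p^0,\bar{\mathfrak p}^0]=0.$$
This proves (ii) and $J\mathfrak g'=\mathfrak g'$. ∎

## 4. Complete algebras

Call $(\mathfrak g,J)$ *complete* if every solution of
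$$\dot x=[x,Jx]\tag{8}$$
in $\mathfrak g$ exists for all real time. This property passes to $J$-subalgebras. Unimodularity is not assumed in this section.

**Proposition 7.** *A complete solvable Hermitian Lie algebra with $H\le0$ satisfies (P).*

*Proof.* We argue by induction on the dimension, so Proposition 6 applies to all proper $J$-subalgebras. Suppose that (P) fails.

**Step 1. There is $x\in\mathfrak g'$ with $[x,Jx]=0$ and $Jx\notin\mathfrak m$.**

Choose an ideal $\mathfrak a\subset\mathfrak g'$ of $\mathfrak g$ that is minimal subject to $J\mathfrak a\not\subset\mathfrak m$. Let $\mathfrak b\subsetneq\mathfrak a$ be an ideal of $\mathfrak g$ with $\mathfrak a/\mathfrak b$ irreducible. Then $J\mathfrak b\subset\mathfrak m$. Identify $\mathfrak a/\mathfrak b$ with $\mathbb F=\mathbb R$ or $\mathbb C$, on which $\mathfrak g$ acts through a root $\alpha$. Write $\hat y\in\mathbb F$ for the class of $y$, and put $\gamma=\alpha\circ J:\mathfrak a\to\mathbb F$.

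Integrability says $J([Jx,y]-[Jy,x])=[Jx,Jy]-[x,y]$. So every linear form $\chi$ vanishing on $\mathfrak g'$ satisfies
$$\chi(J[Jx,y])=\chi(J[Jy,x]).$$
First take $\chi$ to be the real part of a root with $\ell=\chi\circ J\neq0$ on $\mathfrak a$. Then $\ell$ descends to $\mathbb F$, and $\ell(\gamma(x)\hat y)=\ell(\gamma(y)\hat x)$. Hence $\gamma(\mathfrak b)=0$, and $\gamma$ is a real-linear map $\mathbb F\to\mathbb F$. Taking $\chi=\alpha$ now gives
$$\gamma(\gamma(\hat x)\hat y)=\gamma(\gamma(\hat y)\hat x).$$

If $\gamma\ne0$, then it takes the value $1$. This is clear if $\gamma$ is bijective. Otherwise $\ker\gamma=\mathbb R\hat y\neq0$, and the last identity forces $\gamma$ to be real-valued.

If $\gamma(x_0)=1$, the solution of (8) starting at $x_0$ stays in $\mathfrak a$ and has class $\hat x_0/(1+s)$ at time $s$. This contradicts completeness. So $\gamma=0$.

It follows that $\mathfrak e=\mathfrak a+J\mathfrak a$ is a $J$-subalgebra with $\mathfrak e'\subset\mathfrak b+J\mathfrak b\subset\mathfrak m$. Its roots are restrictions of roots of $\mathfrak g$, so $\mathfrak e$ satisfies (P). Take $y\in\mathfrak a$ with $Jy\notin\mathfrak m$. By Proposition 6(ii), its $\mathfrak e^0$-component is the required $x$.

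**Step 2. A grading.**

Grade $\mathfrak g=\bigoplus_r\mathfrak g_r$ by the real parts $r$ of the eigenvalues of $\operatorname{ad}_{Jx}$. The operator $\operatorname{ad}_x$ is nilpotent and commutes with $\operatorname{ad}_{Jx}$. So $\operatorname{ad}_{Jx+ix}$ has the same generalized eigenspaces as $\operatorname{ad}_{Jx}$. It preserves $\mathfrak p$, because $Jx+ix\in\mathfrak p$. Hence
$$\mathfrak p=\bigoplus_r\mathfrak p_r,\qquad B_{\mathfrak p_r}\mathfrak p_s\subset\mathfrak p_{r+s}.$$
Replacing $x$ by $-x$ if necessary, assume that the largest weight $a$ is positive.

Suppose there are no negative weights. Then $\mathfrak g'=\mathfrak g_0'\oplus\mathfrak g_{>0}$, which is $J$-invariant by induction. This contradicts $Jx\notin\mathfrak m$.

So $\mathfrak g_{\ge0}$ is a proper $J$-subalgebra. It is therefore flat, and its operators $B_Y$ are simultaneously unitarily diagonalizable. Those with $Y$ of positive weight are nilpotent, hence zero on $\mathfrak p_{\ge0}$. Two weights with sum $a$ are both nonnegative. Thus for all $X,Y\in\mathfrak p$,
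$$(B_YX)_a=B_{Y_0}X_a.$$
Choose a unitary basis $f_j$ of $\mathfrak p_a$ with $B_{Y_0}f_j=\nu_j(Y)f_j$, and put $\varphi_j(X)=\langle X_a,f_j\rangle$. Then $\varphi_j\circ B_Y=\nu_j(Y)\varphi_j$. By (2), $\nu_j$ vanishes on $[\mathfrak p,\mathfrak p]$.

**Step 3. A scaling limit.**

We claim that the Hermitian forms $q_j(X)=\operatorname{Re}\nu_j(u_X)$ vanish. They vanish on $\mathfrak p_0$ by (3), because $\mathfrak g_{\ge0}$ is flat. Write $X=X_-+X_0+X_+$ according to the sign of the weight. Since $(u_X)_0=\sum_rB_{X_r}X_{-r}$, there are complex-bilinear forms $\beta_j$ with
$$q_j(X)=\operatorname{Re}\beta_j(X_+,\bar X_-).$$

By (4),
$$|u_X|^2+2\operatorname{Re}\langle B_{u_X}X,X\rangle\ge0.$$
Take $X_0=0$, replace $X$ by $\sum_re^{rs}X_r$, divide by $e^{2as}$, and let $s\to\infty$. Since $(u_X)_a=0$, we get
$$\sum_j|\varphi_j(X_+)|^2\operatorname{Re}\beta_j(X_+,\bar X_-)\ge0.$$
Varying the phase of $X_-$ gives
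$$\sum_j\beta_j(X_+,\bar X_-)\,\varphi_j(X_+)\,\overline{\varphi_j(X_+)}=0.$$
The $\overline{\varphi_j(X_+)}$ are independent antiholomorphic variables, so each $\beta_j=0$. This proves the claim.

By (2), $\mathfrak g'$ is spanned by the vectors $i(u_X-\bar u_X)$ and the real parts of elements of $[\mathfrak p,\mathfrak p]$. Hence $\nu_j(\pi y)$ is real for every $y\in\mathfrak g'$. But $\nu_j(\pi x)$ is an eigenvalue of $\frac12(\operatorname{ad}_x+i\operatorname{ad}_{Jx})$ on $(\mathfrak g_a)_{\mathbb C}$. Its imaginary part is $a/2\ne0$, a contradiction. ∎

## 5. The complex geometry of $G$

We use the following classical facts [Hö, Ki].

- **Oka's theorem.** Let $\delta:W\to\mathbb C^n$ be an unramified Riemann domain with boundary distance $D$. Then $W$ is Stein if and only if $-\log D$ is psh. In that case the same holds for the boundary distance along any fixed complex subspace.
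- **Continuity principle.** The function $-\log D$ is psh provided that $D$ is bounded away from zero on every family of holomorphic discs $f_s$ with boundaries in a fixed compact set and $(\delta\circ f_s)'$ uniformly bounded.
- **Tubes.** A pseudoconvex tube domain in $\mathbb C^k$ is convex.
- **Kiselman's minimum principle.** Let a pseudoconvex domain in $\mathbb C^m_z\times\mathbb C^k_w$ be invariant under real translations in $w$ and have connected fibres. If $u$ is psh and independent of $\operatorname{Re}w$, then $\inf_wu$ is psh.

### The tower

Choose ideals $0=\mathfrak a_0\subset\dots\subset\mathfrak a_r=\mathfrak g'$ of $\mathfrak g$ with irreducible quotients. Each $\mathfrak a_j/\mathfrak a_{j-1}$ is $\mathbb R$ or $\mathbb C$, and $g\in G$ acts on it by a scalar $\chi_j(g)$.

Let $G_{\mathbb C}$ be the simply connected group of $\mathfrak g_{\mathbb C}$. Let $Q_j\subset G_{\mathbb C}$ and $L_j\subset G$ be the connected subgroups with Lie algebras
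$$\mathfrak q_j=\bar{\mathfrak p}+(\mathfrak a_j)_{\mathbb C},\qquad \mathfrak g\cap\mathfrak q_j=\mathfrak a_j+J\mathfrak a_j.$$
Connected subgroups of simply connected solvable groups are closed and simply connected. So we have natural maps
$$\delta_j:M_j=G/L_j\longrightarrow\mathcal Z_j=G_{\mathbb C}/Q_j.$$
Each is a covering of an open $G$-orbit, and so makes $M_j$ a complex manifold. We have $M_0=(G,J)$, and $\delta_0$ is known as the Snow map. At the other end, $M_r=\mathcal Z_r$ is a vector space.

Put $W=(\mathfrak a_j/\mathfrak a_{j-1})_{\mathbb C}$, and let $W_0\subset W$ be the image of $(\mathfrak a_j)_{\mathbb C}\cap\mathfrak q_{j-1}$. This subspace is $G_{\mathbb C}$-invariant. Indeed, suppose it is a line in a two-dimensional $W$. Its $G$-orbit in $\mathbb P(W)$ has real dimension at most one. This orbit is open in the $G_{\mathbb C}$-orbit, because $\bar{\mathfrak p}$ stabilizes $W_0$. So it is a point.

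Therefore $\mathcal Z_{j-1}\to\mathcal Z_j$ is a principal bundle for the vector group $V_j=W/W_0$. By descending induction these bundles are holomorphically trivial and each $\mathcal Z_j$ is an affine space:
$$\mathcal Z_{j-1}=\mathcal Z_j\times V_j,\qquad g(z,w)=(gz,\operatorname{Ad}_gw+\phi_g(z)).$$
In particular, $G$ is a Riemann domain over $\mathcal Z_0=\mathbb C^n$.

The fibre $L_j/L_{j-1}$ of $M_{j-1}\to M_j$ covers an open $L_j$-orbit in $V_j$. If $W_0\ne0$, the translations by $\mathfrak a_j$ are already transitive on $V_j$. If $W_0=0$, the orbit is a tube $\mathbb R^k+iO$ with $k\le2$. Here $O$ is an open orbit of a connected group of similarities of $\mathbb R^k$. According to the translations in that group, there are three possibilities:

- $O=\mathbb R^k$, and the group contains all translations;
- $O$ is a half-space, and the group contains dilations and the translations parallel to $\partial O$;
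- $O$ is a punctured plane.

**Lemma 8.** *If $H\le0$, then $G$ is Stein.*

*Proof* (after [Gr, Sh]). Take a family of discs as in the continuity principle. The norms $|f_s'|$ are uniformly bounded on the boundary circles. By (1) and the maximum principle, they are uniformly bounded on the discs. The metric is complete, so all the discs lie in one compact set. ∎

**Proposition 9.** *Suppose $G$ is Stein. Then every $M_j$ is Stein, and $M_{j-1}$ is an open subset of $M_j\times V_j$ whose fibres are all equal to $V_j$ or are all half-spaces. Consequently one of the following holds:*

*(i) $G$ is biholomorphic to $\mathbb C^n$ and $(\mathfrak g,J)$ is complete;*

*(ii) some homomorphism $t:G\to\mathbb R$ is psh and not pluriharmonic.*

*Proof.* Suppose $M_{j-1}$ is Stein. Then so are its fibres over $M_j$. Coverings preserve boundary distance, so a tube covered by a fibre is pseudoconvex, hence convex. This excludes the punctured plane and shows that the fibres embed in $V_j$. If the fibres are all of $V_j$, then $M_{j-1}=M_j\times V_j$, so $M_j$ is Stein.

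In the half-space case, let $D_i$ denote the boundary distance of $M_i$. Kiselman's principle, applied over small balls in $M_j$, shows that
$$v(z)=\inf_w\max(-\log D_{j-1}(z,w),0)$$
is psh. Also $v\ge-\log D_j$. The maximum principle for $v$ then verifies the continuity principle, so $M_j$ is Stein. This proves the first assertion by induction.

Suppose step $j$ has half-space fibres. Let $d_j(z,w)$ be the distance from $w$ to the boundary of its fibre. Then $-\log d_j$ is psh, and it is not pluriharmonic on the fibres. Since $d_j\circ g=|\chi_j(g)|\,d_j$, the homomorphism $t=-\log|\chi_j|$ satisfies (ii).

If there is no such step, then $\delta_0$ is a biholomorphism. For $x_0\in\mathfrak g$, put
$$g(s)=\delta_0^{-1}(\exp(isx_0)Q_0),\qquad x(s)=\operatorname{Ad}_{g(s)}^{-1}x_0\qquad(s\in\mathbb R).$$
Then $g^{-1}\dot g=Jx(s)$, so $x(s)$ solves (8) for all time. ∎

## 6. Proof of Theorem 2

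We show by induction on the dimension that alternative (ii) of Proposition 9 cannot occur. Lemma 8 and Propositions 9, 7 and 6 then give the theorem, together with all conclusions of Proposition 6.

Suppose $t$ is as in (ii), and write $t$ also for its complexified differential. The invariant form $\Omega=i\partial\bar\partial t$ is closed. By (2),
$$\Omega(X,\bar Y)=iq(X,Y),\qquad q(X,Y)=-t(B_YX),$$
and $q$ is a nonzero semipositive Hermitian form.

The kernel $\mathfrak k$ of $\Omega$ is a proper $J$-subalgebra; let $K$ be its $(1,0)$-part. Its action on $\mathfrak g/\mathfrak k$ preserves a symplectic form and is therefore traceless. So $\mathfrak k$ is unimodular. By induction, $K$ is flat and has a unitary basis with $u_{e_i}=0$. We allow $K=0$.

**Step 1. $K$ is stable.**

Put $V=\mathfrak p/K$. On $V\oplus\bar V$ we have block forms
$$\operatorname{ad}_{e_i}=\begin{pmatrix}*&S\\0&*\end{pmatrix},\qquad
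\operatorname{ad}_{\bar e_i}=\begin{pmatrix}*&0\\\bar S&*\end{pmatrix},\qquad S\bar Y=-B_Ye_i\bmod K.$$
These operators commute, since $[e_i,\bar e_i]=0$. The trace of the upper left block of their commutator gives $\operatorname{tr}S\bar S=0$. They also preserve $\Omega$, so $S$ is a symmetric matrix in a $q$-unitary basis. Hence $S=0$, and $K$ is stable.

Thus $\mathfrak k$ acts on $V$ by $q$-skew-Hermitian operators. These commute, because $\mathfrak k$ is solvable. Lift a common $q$-unitary eigenbasis to $Y_1,\dots,Y_m\in K^\perp$, where $m\ge1$. For each $Y=Y_j$ there are numbers $\mu_i,\kappa_{il}$ and $A\in\operatorname{End}K$ with
$$B_{e_i}Y=\mu_iY+\sum_l\kappa_{il}e_l,\qquad[Y,e_i]=\bar\mu_iY+Ae_i.$$
So Lemma 5 applies. Denote the skew matrix attached to $Y_j$ by $\kappa^j$, and put $U=\sum_ju_{Y_j}$.

**Step 2. Two trace identities.**

The $(1,0)$-part of the Jacobi identity for $Y,\bar Y,Z$ is
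$$B_{u_Y}Z-[u_Y,Z]=[Y,B_YZ]-B_Y[Y,Z]+B_{B_ZY}Y.$$
Set $Z=e_i$, pair with $e_i$, and sum over $i$. The first two terms on the right give $-\sum_i\bar\mu_i\langle u_Y,e_i\rangle$. The last gives $\sum_i\bar\mu_i\langle u_Y,e_i\rangle-|\kappa|^2$. Summing over $Y=Y_j$ yields
$$\operatorname{tr}_KB_U-\operatorname{tr}_K\operatorname{ad}_U=-\sum_j|\kappa^j|^2.\tag{9}$$

Next compute $\operatorname{tr}\operatorname{ad}_U=0$ in the basis $e_i,\bar e_i,Y_j,\bar Y_j$. Since $d\Omega=0$, the vectors $Y_j,\bar Y_j$ contribute
$$-i\sum_j\big(\Omega([U,Y_j],\bar Y_j)+\Omega(Y_j,[U,\bar Y_j])\big)=i\sum_j\Omega([Y_j,\bar Y_j],U)=q(U,U).$$
Therefore
$$\operatorname{tr}_K\operatorname{ad}_U+\overline{\operatorname{tr}_KB_U}=-q(U,U).\tag{10}$$

**Step 3. The contradiction.**

Add (9) and (10), and compare with the sum of the inequalities (6). This gives
$$\sum_j\frac{|u_{Y_j}^K|^2}{|Y_j|^2}+2\sum_j|\kappa^j|^2+q(U,U)\le0.$$
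So $U\perp K$ and $U\in K$, whence $U=0$. But $-t(U)=\sum_jq(Y_j,Y_j)=m>0$. ∎

## 7. Proof of Theorem 1

Since $G$ has a lattice, it is unimodular, and $M$ carries a probability measure $dg$ invariant under right translations. Lift $h$ to $G$. Its pullback $h_g$ by the left translation $g$ depends only on $\Gamma g$. Each $h_g$ has $H\le0$, because left translations are holomorphic. The average
$$h_0=\int_Mh_g\,dg$$
is left-invariant. Let $\nabla^g$ and $\nabla^0$ be the Chern connections of $h_g$ and $h_0$.

Given a tangent vector $X$, choose a holomorphic disc with $f'(0)=X$ and $\nabla^0_\tau f'(0)=0$. Averaging (1) at $\tau=0$ gives
$$-\mathcal H_{h_0}(X)=\int_M\big(|\nabla^g_\tau f'(0)|^2_{h_g}-\mathcal H_{h_g}(X)\big)\,dg\ge0.$$
Theorem 2 now shows that $h_0$ is flat, $J\mathfrak g'=\mathfrak g'$ and $G\cong\mathbb C^n$.

The continuous nonnegative integrand therefore vanishes. So the Chern connection $\nabla$ of $h$ satisfies $(\nabla_X-\nabla^0_X)X=0$ for all $X$. Since
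$$h((\nabla_X-\nabla^0_X)Y,\bar W)=(\nabla^0_Xh)(Y,\bar W),$$
we obtain, in $h_0$-unitary frames,
$$\nabla^0_ih_{k\bar l}=-\nabla^0_kh_{i\bar l}.$$

Recall Gauduchon's identity [Ga]. On a compact Hermitian manifold with torsion one-form $\eta$, put $s=\sum R_{i\bar ik\bar k}$ and $\hat s=\sum R_{i\bar kk\bar i}$. Then
$$\int(s-\hat s)\,\omega^n=\int|\eta|^2\omega^n.\tag{11}$$
Thus $h_0$ has $\eta=0$, so $\nabla^0$-divergences integrate to zero. Also $\nabla^0_i$ and $\nabla^0_{\bar k}$ commute, since the curvature and the $(1,1)$-torsion vanish. Two integrations by parts give
$$\int_M\sum_{i,k,l}|\nabla^0_ih_{k\bar l}|^2=-\int_M\sum_{i,k,l}\nabla^0_ih_{k\bar l}\,\overline{\nabla^0_kh_{i\bar l}}=-\int_M\sum_l\Big|\sum_k\nabla^0_{\bar k}h_{k\bar l}\Big|^2\le0.$$
Hence $\nabla=\nabla^0$, and $h$ is Chern flat. ∎

## 8. Proof of Theorem 3

Suppose $H>0$.

**Case (b).** A nonzero complex-linear form on $\mathfrak g/(\mathfrak g'+J\mathfrak g')$ defines a holomorphic one-form $\xi$ on $M$. Choose $X$ maximizing $|\xi(X)|/|X|$, and a disc with $f'(0)=X$ and $\nabla_\tau f'(0)=0$. By (1), the function $\log|\xi(f')|^2-\log|f'|^2$ has positive Laplacian at its maximum point $0$. This is impossible.

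We may now assume $\mathfrak g=\mathfrak g'+J\mathfrak g'$. In particular $n\ge2$.

**A criterion.** It suffices to find a volume form on $M$ with Ricci form $\rho\le0$. The argument is known (see [Ya]), and we recall it.

Let $\omega_1=e^f\omega$ satisfy $\partial\bar\partial\omega_1^{n-1}=0$ [Ga]. Averaging $H$ over directions gives $s+\hat s>0$. Moreover,
$$s_1+\hat s_1=e^{-f}(s+\hat s)-(n+1)\operatorname{tr}_{\omega_1}i\partial\bar\partial f.$$
Integrating and using (11) gives $\int s_1\omega_1^n>0$. This contradicts $\int s_1\omega_1^n=n\int\rho\wedge\omega_1^{n-1}\le0$.

**Case (a).** The unipotent group $N=[G_{\mathbb C},G_{\mathbb C}]$ is now transitive on each $\mathcal Z_j$, and $\mathcal Z_r$ is a point. The stabilizers in $N$ are connected, hence algebraic. So the principal bundles of §5 are algebraic, and we may choose algebraic trivializations.

We have $G_{\mathbb C}=NQ_0$, and $Q_0$ acts on $N$ linearly in exponential coordinates. Hence $G$ acts on each $\mathcal Z_j$ by polynomial maps of bounded degree.

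Call a nonzero real polynomial $p$ in the real coordinates *semi-invariant* if every $p\circ g$, $g\in G$, is a constant multiple of $p$. Such a polynomial has no zeros on the open orbit.

*Claim: if $p$ is semi-invariant on $\mathcal Z_j$, then $-\log|p|$ is psh on $M_j$.*

We use descending induction, the case $j=r$ being trivial. Let $p$ be semi-invariant on $\mathcal Z_{j-1}=\mathcal Z_j\times V_j$. A polynomial that is semi-invariant under a translation is invariant under it. So if the fibres of $M_{j-1}$ are all of $V_j$, then $p$ does not depend on $w$, and the induction hypothesis applies.

By Proposition 9, the only other possibility is half-space fibres. The translations and dilations of a fibre then force
$$p=a(z)\,d_j^{\,m}$$
for an integer $m\ge0$, which is the same on all fibres by transitivity. The function $(m!\,a)^2$ is the squared norm of the $m$-th derivative of $p$ with respect to $\operatorname{Im}w$. So it is a polynomial on $\mathcal Z_j$, and it is semi-invariant because $p$ and $d_j$ are. Therefore
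$$-\log|p|=-\tfrac12\log a^2-m\log d_j$$
is psh. This proves the claim.

Let $\Delta$ be the real determinant of the $2n$ polynomial vector fields on $\mathcal Z_0$ generated by a basis of $\mathfrak g$. These fields lift to right-invariant fields on $G$. By unimodularity, the invariant volume form is a constant multiple of the Euclidean volume form divided by $|\Delta|$.

Polynomial automorphisms of $\mathbb C^n$ have constant Jacobian, so $\Delta$ is semi-invariant. The claim gives $\rho=i\partial\bar\partial\log|\Delta|\le0$, and the criterion applies.

**Case (c).** We use the same case distinction as [GG]. Suppose first that $0\ne x\in\mathfrak g'\cap J\mathfrak g'$, and put $X=\pi x$. Then $\bar X$ lies in the abelian algebra $\mathfrak g'_{\mathbb C}$, and $\pi\mathfrak g'_{\mathbb C}=\mathfrak p$. So $B_X=0$, and $\mathcal H(X)=0$ by (4).

If instead $\mathfrak g'\cap J\mathfrak g'=0$, then $[\mathfrak p,\mathfrak p]=0$. Thus $\operatorname{tr}B_X=\operatorname{tr}\operatorname{ad}_{\bar X}=0$ for all $X$. By (3) the Ricci form vanishes, and the criterion applies. ∎

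Corollary 4 follows immediately from Theorems 1 and 3.
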